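\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks[3]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\dl}{\delta}
\newcommand{\ld}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\dt}{\partial_t}
\newcommand{\nb}{\nabla}
\newcommand{\cj}{\overline}
\newcommand{\Fl}{\mathcal{F}}
\newcommand{\Rl}{\mathcal{R}}
\newcommand{\Sl}{\mathcal{S}}
\newcommand{\Ul}{\mathcal{U}}
\newcommand{\Zl}{\mathcal{Z}}
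\newcommand{\fR}{\mathfrak{R}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Quasi-linear Schr\"odinger equations on closed manifolds]
{The Mizohata condition for quasi-linear Schr\"odinger equations on closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q55, 58J47, 93B05}
\keywords{Quasi-linear Schr\"odinger equation; well-posedness; non-existence;
gauge transformation; closed bicharacteristic; Liv\v{s}ic theorem}

\begin{abstract}
We study quasi-linear Schr\"odinger equations with real-analytic coefficients on a closed
manifold $M$ of dimension $d\ge2$. For every isotropic equation, and for every equation whose
principal part depends on the solution in a non-degenerate way, we show that the Cauchy problem
is well-posed in $H^s(M)$, $s>\frac d2+3$, if and only if the Mizohata integral vanishes on all
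closed bicharacteristics of all linearized equations. When the condition fails, some data have
no solution. The main step is a Liv\v{s}ic-type theorem without hyperbolicity, proved by
control theory, which produces a pseudodifferential gauge transformation from the condition.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected closed real-analytic Riemannian manifold of dimension $d\ge2$.
The subject of this paper is the Cauchy problem
\begin{equation}
\left\{
\begin{aligned}
&\dt u= i a^{jk}\nb_j\nb_k u+i b^{jk}\nb_j\nb_k\cj u+F=:\Fl(u),\\
&u|_{t=0}=\phi
\end{aligned}
\right.
\label{NLS}
\end{equation}
for $u:\R\times M\to\C$. The real symmetric tensor $a^{jk}$, the complex symmetric tensor
$b^{jk}$, and the complex scalar $F$ are real-analytic functions of $(x,\al,\be)$, where
$x\in M$, $\al\in\C$, and $\be\in T^*_xM\otimes\C$. They are evaluated at $(x,u,\nb u)$.
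Writing $a=a^{jk}\xi_j\xi_k$ and $b=b^{jk}\xi_j\xi_k$, we assume the ellipticity condition
\[
a>|b|\qquad\text{for }\xi\in T_x^*M\setminus0 .
\]

For the linear equation $\dt u=i\Delta u+c(x)\cdot\nb u$, well-posedness in $L^2$ forces the
integrals of $\Im c$ over geodesic segments to be bounded (Mizohata \cite{Miz81},
Ichinose \cite{Ich88}). Chihara \cite{Chi02} proved the converse on $\T^d=\R^d/(2\pi\Z)^d$.
We know of no such converse on a general closed manifold.

For nonlinear equations on $\R^d$, the loss of derivatives can be compensated by local
smoothing under non-trapping and decay assumptions \cite{KPV04,MMT21}. On a closed manifold
there is no local smoothing \cite{Doi96}, and the structure of the equation decides.
Kondo and Okamoto \cite{KO25} proved that $\dt u+i\pd_x^2u=F(u,\pd_xu,\cj u,\cj{\pd_xu})$,
with polynomial $F$, is well-posed in $H^s(\T)$, $s>\frac52$, exactly when
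\begin{equation}
\int_\T\Im F_\be(\psi,\pd_x\psi,\cj\psi,\cj{\pd_x\psi})\,dx=0\quad\text{for all }\psi .
\label{KO}
\end{equation}
They also report independent work of Tsugawa, and they treat the real line in \cite{KO26}.
On $\T^d$ with $d\ge2$, sufficient conditions are available. Chihara \cite{Chi02} treated
semi-linear equations for which $\Im F_\be$ is a gradient. Feola and Iandoli \cite{FI22}
treated Hamiltonian quasi-linear equations, and Iandoli \cite{Ian} lowered the regularity to
$s>\frac d2+3$. For ill-posedness caused by degenerate dispersion, see \cite{JO}.

Our purpose is to find the counterpart of \eqref{KO} for \eqref{NLS}. We begin with some
definitions.

\begin{definition}
Let $s>\frac d2+3$. A solution on an interval $I\ni0$ is a function
$u\in L^\infty(I;H^s)\cap W^{1,\infty}(I;H^{s-2})$ satisfying \eqref{NLS}.
The problem is well-posed in $H^s(M)$ if every ball of $H^s$ admits $T>0$ such that each $\phi$
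in the ball has a unique solution on $[-T,T]$, and $\phi\mapsto u$ is a continuous map from the
ball to $C([-T,T];H^s)$.
\end{definition}

Write the linearization of $\Fl$ at $\psi$ in divergence form:
\begin{equation}
L_\psi w=i\nb_j(a^{jk}\nb_kw+b^{jk}\nb_k\cj w)+c^j\nb_jw+e^j\nb_j\cj w+(\text{order }0).
\label{lin}
\end{equation}
With $c=c^j\xi_j$ and $e=e^j\xi_j$, set
\begin{equation}
\ld:=\sqrt{a^2-|b|^2},\qquad m:=-\frac{\Im(ac+b\cj e)}{\ld}.
\label{ldm}
\end{equation}
Then $\ld=\ld(x,\al,\be,\xi)$ is even of degree two in $\xi$. The function
$m=m(x,\al,\be,r,\xi)$ is odd of degree one in $\xi$, and affine in the variable $r$ which
stands for the second derivatives of $\psi$. A subscript $\psi$ means evaluation on the jet of
$\psi$. A \emph{ray} of $\psi\in C^\infty(M)$ is an integral curve of the Hamilton field of
$\ld_\psi$ in $\{\ld_\psi=1\}$. It lifts, through $\al=\psi(x)$ and $\be=\nb\psi(x)$, to the
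connected manifold
\[
X:=\{(x,\al,\be,\xi)\mid \ld=1\}.
\]

\begin{definition}
The equation is \emph{transitive} if any two points of $X$ can be joined by finitely many
lifted arcs of rays. The arcs may belong to different $\psi$ and may be traversed in either
direction.
\end{definition}

This concerns only $\ld$, and it says that the solution really influences the rays.
Our main result reads as follows.

\begin{theorem}
\label{thm:main}
Let $s>\frac d2+3$, and let \eqref{NLS} be transitive. The following statements are equivalent.
\begin{enumerate}
\item[(i)] The problem \eqref{NLS} is well-posed in $H^s(M)$.
\item[(ii)] Every $\phi\in H^s(M)$ has a solution on $[0,T]$ or on $[-T,0]$ for some $T>0$.
\item[(iii)] For every $\psi\in C^\infty(M)$ and every closed ray $\gamma$ of $\psi$,
\begin{equation}
\int_\gamma m_\psi\,dt=0 .
\label{closed}
\end{equation}
\item[(iv)] There is a smooth real function $q(x,\al,\be,\xi)$, positively homogeneous of degree
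zero in $\xi\neq0$, such that
\begin{equation}
m_\psi=\{\ld_\psi,q_\psi\}\quad\text{for every }\psi\in C^\infty(M).
\label{gauge}
\end{equation}
\end{enumerate}
The implications {\rm(iv)}$\Rightarrow${\rm(i)}$\Rightarrow${\rm(ii)}$\Rightarrow${\rm(iii)}
hold for $C^\infty$ coefficients and without transitivity.
\end{theorem}

We call $q$ a \emph{gauge}. We call \eqref{NLS} \emph{isotropic} if $a^{jk}$, $b^{jk}$, and $F$
are given by the same functions of $(\al,\be)$ in all orthonormal frames at all points. Every
equation formed from $u$, $\cj u$, and their derivatives by contractions with the metric is
isotropic. In the next theorem, transitivity is not assumed.

\begin{theorem}
\label{thm:cases}
The statements {\rm(i)--(iv)} are equivalent in each of the following cases.
\begin{enumerate}
\item[(A)] The equation is isotropic.
\item[(B)] $M$ is a flat torus, the coefficients do not depend on $x$, and
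$\ld(\cdot,\cdot,\xi)$ is either non-constant for every $\xi\ne0$ or constant for every $\xi\ne0$.
\item[(C)] $\ld$ does not depend on $\be$, and it is non-constant in $\al$ for every
$(x,\xi)\in T^*M\setminus0$.
\item[(D)] For every $x$ there is a dense set of $\al$ such that $\ld(x,\al,\cdot,\xi)$ is
non-constant for every $\xi\ne0$.
\end{enumerate}
\end{theorem}

The ill-posedness takes the form of non-existence.

\begin{theorem}
\label{thm:NE}
Let $s>\frac d2+3$. Suppose that \eqref{closed} fails for a closed ray of some
$\psi\in C^\infty(M)$. Then every $H^s$-neighborhood of $\psi$ contains a datum $\phi$ which,
for every $T>0$, has a solution neither on $[0,T]$ nor on $[-T,0]$.
\end{theorem}

We illustrate the criterion with four examples.
\begin{enumerate}
\item[(a)] For $\dt u=i\Delta u+F(u,\nb u)$ we have $m=-\xi\cdot\Im F_\be$. On a flat torus,
or on any $M$ if $F$ is isotropic, well-posedness is equivalent to
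$\Im F_\be(\psi,\nb\psi)=\nb(\Theta(\psi))$ for all $\psi$, with a real function $\Theta$ on $\C$
(see Remark \ref{rem:semi}). Thus Chihara's condition is necessary.

\item[(b)] If \eqref{NLS} is Hamiltonian, then $iL_\psi$ is symmetric for $\Re(\cdot,\cdot)_{L^2}$.
Hence $c$ is real, $e=0$, and $m=0$. This gives the well-posedness result of \cite{FI22,Ian} on
every $M$.

\item[(c)] Let $A:\C\to(0,\infty)$ be real-analytic and non-constant, and let $\kappa$ be a real
matrix. The equation
\[
\dt u=iA(u)\Delta u+i\kappa^{jk}\pd_j(\log A(u))\,\pd_ku
\]
is well-posed on $\T^d$ if and only if $\kappa$ is symmetric. Indeed,
$m=\xi\cdot\nb A-\xi\cdot(\kappa^{T}+\frac12\kappa)\nb\log A$. For symmetric $\kappa$, a gauge is
\[
q=\tfrac12\log A+\tfrac34\,\kappa^{jk}\xi_j\xi_k/(A|\xi|^2).
\]
An antisymmetric part $\kappa_-$ adds $\frac12\xi\cdot\kappa_-\nb\log A$ to $m$. If, say,
$\kappa_-^{12}\neq0$, take a small circle in the $(x_1,x_2)$-plane. Near it, let $\psi$ be a
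function of $\varrho=|(x_1,x_2)|$ with $\pd_\varrho\log A(\psi)=2/\varrho$ on the circle.
The circle then carries a closed ray which violates \eqref{closed}. In the transitive case the
gauge is unique up to a constant, so the dependence of $q$ on $\xi$ cannot be avoided.

\item[(d)] The equation $\dt u=i(1+|\nb u|^2)\Delta u$ is ill-posed on $\T^d$. For
$\psi=e^{ix_1}+e^{2ix_2}$ we find $\ld_\psi=6|\xi|^2$ and
$m_\psi=(2\xi_2-4\xi_1)\sin(x_1-2x_2)$. Hence \eqref{closed} fails for some lines of direction
$(2,1,0,\dots,0)$.
\end{enumerate}

The heart of the paper is the implication (iii)$\Rightarrow$(iv). In one dimension, a gauge is
obtained by taking a primitive. For $d\ge2$, \eqref{gauge} is a cohomological equation for a
Hamiltonian flow. Periodic orbits are the only obstruction to such an equation for transitive
Anosov flows, by Liv\v{s}ic's theorem \cite{Liv71}. Our flows satisfy no dynamical assumption,
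and their closed orbits need not be dense. Moreover, the energy method requires $q_\psi$ to
depend on $\psi$ in a controlled way.

We use instead that \eqref{closed} holds for \emph{all} $\psi$. Regarding $\nb^2\psi$ as a
control, we view rays as trajectories of a control system on $X$ with running cost $m$.
The difficulty is that a closed trajectory need not come from a function on $M$, because its
projection may cross itself with two different jets. For $d=2$ such crossings are stable.
We therefore deflect the rays of one fixed function by perturbations concentrated near points,
and we close them up by Poincar\'e recurrence. This yields a gauge on a small open subset of $X$.
Analyticity extends its differential to a closed one-form on $X$, and further closed rays show
that this form is exact.

Several ingredients are borrowed. The use of recurrence to obtain controllability goes back to
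Lobry \cite{Lob74}, and control theory was applied to perturbations of Hamiltonian and geodesic
flows in \cite{RR12,Laz}. The paradifferential diagonalization is in the spirit of
\cite{FI22,Ian}. The proof of Theorem \ref{thm:NE} combines Mizohata's wave packets with the
Baire category theorem, as \cite{KO26} does on the line.

\begin{remark}
\label{rem:sharp}
Some hypothesis on $\ld$ is needed for (iii)$\Rightarrow$(iv). For
$\dt u=i\Delta u+i|u|^2\pd_d^2u$ on $\T^d$, a ray satisfies either $\xi_d=m_\psi=0$ or
$m_\psi=-\frac d{dt}\log|\xi_d|$. Thus (iii) holds, whereas no gauge exists
(see Remark \ref{rem:nogauge}). We do not decide whether this equation is well-posed.
Nor do we claim that the threshold $\frac d2+3$ is optimal.
\end{remark}

Section \ref{sec:para} contains the paradifferential estimates and a normal form.
Section \ref{sec:WP} proves (iv)$\Rightarrow$(i). Section \ref{sec:NE} proves
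Theorem \ref{thm:NE}, and hence (ii)$\Rightarrow$(iii). These three sections use neither
analyticity nor transitivity. Section \ref{sec:gauge} proves (iii)$\Rightarrow$(iv) and
Theorem \ref{thm:cases}.

As for notation, $\{f,g\}=f_\xi\cdot g_x-f_x\cdot g_\xi$, and $\pi$ is the projection onto $M$.
The image of a curve under $\pi$ is its \emph{base}. Each level set $\{\ld_\psi=1\}$ is identified
radially with the cosphere bundle $\Sigma:=S^*M$. We write $C^\varrho$ for the
H\"older--Zygmund spaces. We fix $s>\frac d2+3$ and $\dl\in(0,1)$ such that
$s_0:=s-\dl>\frac d2+3+\dl$. In particular, $H^{s_0}\subset C^{3+\dl}$.

\section{Paradifferential estimates}
\label{sec:para}

We recall some facts from \cite{Bon81,Met08}. For changes of coordinates see \cite{Ali86}, and
for an account on manifolds see \cite{BGP}.

A paradifferential operator $T_p$ with a symbol of degree $\mu$ has order $\mu$ if $p$ is bounded
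in $x$. It has order $\mu-\varrho$ if $p$ is $C^\varrho$ in $x$ with $\varrho<0$. For symbols
$p_\mu+p_{\mu-1}$, where $p_{\mu-j}$ has degree $\mu-j$ and is $C^{2+\dl-j}$ in $x$, the first two
terms of the usual formulas for products, adjoints, and smooth changes of coordinates are valid.
The errors are two orders below the leading order. Moreover, locally,
\begin{equation}
\begin{aligned}
&fg-T_fg-T_gf\in H^{\s+\varrho}&&(f\in C^\varrho,\ g\in H^\s,\ \s+\varrho>0),\\
&T_fT_g-T_{fg}\text{ has order }-\varrho&&(f,g\in C^\varrho,\ \varrho>0),\\
&G(x,U)-T_{\pd_UG(x,U)}U\in H^{\s+\varrho}&&(U\in H^\s\cap C^\varrho,\ \s,\varrho>0,\ G\in C^\infty),
\end{aligned}
\label{bony}
\end{equation}
with uniform bounds on bounded sets.

An operator depending on $u$ is said to be $O(\mu)$ if it maps $H^{\s+\mu}$ to $H^\s$ for every
$\s$, with norm at most $C_\s(\|u\|_{H^{s_0}})$. Let $\Psi^\mu$ be the set of finite sums
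$A_u=\sum\chi T_{p+p'}\chi'$. Here $\chi,\chi'$ are cut-off functions in a chart, $p$ is a smooth
function of $(x,u,\nb u,\xi)$ homogeneous of degree $\mu$ in $\xi$, and $p'$ is a smooth function
of $(x,u,\nb u,\nb^2u,\xi)$ homogeneous of degree $\mu-1$. The symbols may be matrices.
We write $\Op$ for the quantization given by a fixed partition of unity.

For operators of order $\mu$, the sign $\equiv$ means equality modulo $O(\mu-2)$. In this sense the
classes $\Psi^\mu$ are stable under products and adjoints, and an elliptic $A\in\Psi^\mu$ has a
two-sided inverse in $\Psi^{-\mu}$, denoted by $A^{-1}$. For $A\in\Psi^\mu$ we have
\begin{equation}
\|A_u-A_{u'}\|_{H^{\s+\mu}\to H^\s}\le C(\|u\|_{H^s},\|u'\|_{H^s})\|u-u'\|_{H^{s-2}},
\label{Lip}
\end{equation}
because the right-hand side controls the differences of $p$ in $C^\dl$ and of $p'$ in $C^{\dl-1}$.

Let $P_u$ be obtained from $L_u$ by replacing, in each chart, the multiplications by the
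coefficients with paraproducts. When it acts on $(w,\cj w)$, it is an element of $\Psi^2$ plus a
term of order zero. It satisfies \eqref{Lip} with $\mu=2$. Set
\[
\fR(u):=\Fl(u)-P_uu .
\]

\begin{lemma}
\label{lem:para}
On bounded subsets of $H^s$,
\[
\|\fR(u)\|_{H^{s+\dl}}\le C,\qquad \|\fR(u)-\fR(u')\|_{H^{s-2}}\le C\|u-u'\|_{H^{s-2}}.
\]
\end{lemma}

\begin{proof}
In a chart, $\Fl(u)$ is a sum of terms $G(x,U)$ and $G(x,U)U'$. Here
$U=(u,\nb u)\in H^{s-1}\cap C^{2+\dl}$, and $U'\in H^{s-2}\cap C^{1+\dl}$ is a second derivative of
$u$ or $\cj u$. By \eqref{bony}, these terms equal $T_{\pd_UG}U$ and $T_GU'+T_{U'\pd_UG}U$ modulo
$H^{s+\dl}$. This is the first bound.

The derivative of $\fR$ in the direction $w$ is $(L_u-P_u)w-(d_uP_u\cdot w)u$. The last term is
controlled by \eqref{Lip}. In the first one, the coefficients of $\nb^2w\in C^{\dl-1}$ belong to
$H^{s-1}$, and those of $w,\nb w\in C^\dl$ belong to $H^{s-2}$. The first line of \eqref{bony} gives
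$\|(L_u-P_u)w\|_{H^{s-2}}\le C\|w\|_{H^{s-2}}$.
\end{proof}

The next proposition explains the formula for $m$. Set $E=\operatorname{diag}(1,-1)$.

\begin{proposition}
\label{prop:NF}
Let $\s\in\R$, and let $q(x,\al,\be,\xi)$ be smooth, real, and homogeneous of degree zero.
There exist an elliptic $Q\in\Psi^\s$ and a diagonal $N\in\Psi^2$ with principal symbol $-i\ld E$
such that
\[
Q_uP_u=N_uQ_u+O(\s),\qquad N_u+N_u^*=2\Op\big((m_u-\{\ld_u,q_u\})E\big)+O(0).
\]
If $q=0$, the $(1,1)$ entry of the principal symbol of $Q$ is at least $1$ on $\{\ld=1\}$.
\end{proposition}

\begin{proof}
Put
\[
S=\begin{pmatrix}a&b\\ \cj b&a\end{pmatrix},\qquad
B=\begin{pmatrix}c&e\\ \cj e&\cj c\end{pmatrix},\qquad
R=S^{1/2}=\begin{pmatrix}R_1&R_2\\ \cj{R_2}&R_1\end{pmatrix}.
\]
Then $R_1>0$, $R_1^2-|R_2|^2=\ld$, and $RER=\ld E$. By \eqref{lin},
$P_u\equiv-iE\Sl+\Op(iB)$, where $\Sl\in\Psi^2$ has principal symbol $S$ and $\Sl^*\equiv\Sl$.
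We have $\Sl-\Op(R)^*\Op(R)\equiv\Op(S_1)$ with a Hermitian symbol $S_1$ of degree one.
Hence $\Rl:=\Op(R+\frac12R^{-1}S_1)$ satisfies $\Rl^*\Rl\equiv\Sl$, and
\begin{equation}
\Rl P_u\Rl^{-1}\equiv-i\Rl E\Rl^*+\Op(iRBR^{-1}).
\label{conj}
\end{equation}
The first term is skew-adjoint and has the diagonal principal symbol $-i\ld E$. The diagonal entries
of $RBR^{-1}$ are complex conjugates $c',\cj{c'}$. Since $R^{-1}ER=ES/\ld$,
\[
2i\Im c'=\tr(ERBR^{-1})=\ld^{-1}\tr(ESB)=-2im .
\]
Therefore the right-hand side of \eqref{conj} is $\equiv N_0+\Op(n)$, where $N_0$ is diagonal,
$N_0+N_0^*=2\Op(mE)+O(0)$, and $n$ is off-diagonal of degree one.

Let $y=-(2i\ld)^{-1}En$. Conjugation by $1+\Op(y)$ adds the symbol $[y,-i\ld E]=2i\ld Ey=-n$,
so it removes $\Op(n)$. Finally, let $g=e^{-q}\ld^{(\s-1)/2}$. Conjugation by the scalar operator
$\Op(g)$ adds the symbol $\{\ld,\log g\}E=-\{\ld,q\}E$. Thus we may take
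$Q\equiv\Op(g)(1+\Op(y))\Rl$, whose principal symbol is $gR$.
\end{proof}

\section{Well-posedness}
\label{sec:WP}

Throughout this section we assume that a gauge $q$ exists, and we set $I=[-T,T]$.

\subsection{Energy estimates}

\begin{proposition}
\label{prop:energy}
Suppose that $\|u\|_{L^\infty_IH^{s_0}}\le K_0$ and
$\|u\|_{L^\infty_IH^s}+\|\dt u\|_{L^\infty_IH^{s-2}}\le K$. For $\s\in\R$, $w_0\in H^\s$, and
$f\in L^1(I;H^\s)$, the problem $\dt w=P_uw+f$, $w(0)=w_0$ has a unique solution in
$L^\infty(I;H^\s)$. It belongs to $C(I;H^\s)$, and
\begin{equation}
\|w\|_{L^\infty_IH^\s}\le C_\s(K_0)e^{C_\s(K)T}\big(\|w_0\|_{H^\s}+\|f\|_{L^1_IH^\s}\big).
\label{energy}
\end{equation}
\end{proposition}

\begin{proof}
We treat the $\C^2$-valued system. Solutions of the form $(w,\cj w)$ are then singled out by
uniqueness. Apply Proposition \ref{prop:NF} with the gauge $q$, so that $N+N^*=O(0)$.
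By ellipticity,
\[
\mathcal E(t):=\|Q_uw\|_{L^2}^2+\|w\|_{H^{\s-2}}^2
\]
is comparable with $\|w\|_{H^\s}^2$, with constants depending on $K_0$. By \eqref{Lip}, $Q_{u(t)}$
is Lipschitz in $t$ as an operator from $H^\s$ to $L^2$. Hence, for $w\in L^\infty(I;H^{\s+2})$,
\[
|\dt\mathcal E|\le C(K)\mathcal E+C(K_0)\|f\|_{H^\s}\mathcal E^{1/2}.
\]
This gives \eqref{energy} for such $w$. Applied with $\s-2$, it gives uniqueness.

We also have $(Q^{-1})^*P_u^*\equiv N^*(Q^{-1})^*$. So the same estimate holds for $\dt+P_u^*$ in
$H^{-\s}$, and existence follows by duality. Approximating $w_0$ and $f$ by data which are smooth
in $x$, we obtain \eqref{energy} and the continuity in time in general.
\end{proof}

\subsection{Existence and continuous dependence}

\begin{proof}[Proof of {\rm(iv)}$\Rightarrow${\rm(i)}]
Let $\|\phi\|_{H^s}\le K_0-1$. We may assume $C_s(K_0)\ge1$, and we set $K_1=2C_s(K_0)K_0$.
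Consider the set of functions $u$ with
\[
u(0)=\phi,\qquad\|u\|_{L_I^\infty H^s}\le K_1,\qquad\|\dt u\|_{L_I^\infty H^{s-2}}\le K_2 .
\]
It is complete for the norm of $C(I;H^{s-2})$. If $T$ is small in terms of $K_1$ and $K_2$,
interpolation gives $\|u\|_{L^\infty_IH^{s_0}}\le K_0$. Let $w$ solve
\[
\dt w=P_uw+\fR(u),\qquad w(0)=\phi .
\]
By \eqref{energy} and Lemma \ref{lem:para}, $\|w\|_{L^\infty_IH^s}\le K_1$ for small $T$.
The equation then bounds $\|\dt w\|_{L^\infty_IH^{s-2}}$ in terms of $K_1$ alone, and we take this
bound as $K_2$. For two pairs $(u,w)$ and $(u',w')$,
\[
(\dt-P_u)(w-w')=(P_u-P_{u'})w'+\fR(u)-\fR(u').
\]
Thus \eqref{Lip}, Lemma \ref{lem:para}, and \eqref{energy} give
\begin{equation}
\|w-w'\|_{L^\infty_IH^{s-2}}\le C\big(\|w(0)-w'(0)\|_{H^{s-2}}+T\|u-u'\|_{L^\infty_IH^{s-2}}\big).
\label{diff}
\end{equation}
So $u\mapsto w$ is a contraction for small $T$, and its fixed point is a solution in $C(I;H^s)$.
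Applying \eqref{diff} on short intervals to two solutions, we obtain uniqueness.

Let $\phi_n\to\phi$ in $H^s$. By \eqref{diff}, $u_n\to u$ in $C(I;H^{s-2})$. By Lemma \ref{lem:para}
and interpolation, $\fR(u_n)\to\fR(u)$ in $L^\infty(I;H^s)$. The solution operators
$(w_0,f)\mapsto w$ of $\dt-P_{u_n}$ are uniformly bounded from $H^s\times L^1_IH^s$ to $C(I;H^s)$.
By \eqref{Lip} and \eqref{energy}, they converge to the solution operator of $\dt-P_u$ on the dense
subspace $H^{s+2}\times L^1_IH^{s+2}$. Hence they converge strongly, and $u_n\to u$ in $C(I;H^s)$.
\end{proof}

\section{Non-existence}
\label{sec:NE}

Let $\mathcal D_n^+$ be the set of $\phi\in H^s$ which have a solution on $[0,\frac1n]$ with
$\|u\|_{L^\infty H^s}\le n$. Define $\mathcal D_n^-$ in the same way with $[-\frac1n,0]$. These sets
are closed in $H^s$, because the solutions in question form a relatively compact set of continuous
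$H^{s_0}$-valued functions.

\subsection{An a priori estimate}

\begin{proposition}
\label{prop:apriori}
Let $\phi\in C^\infty(M)$, let $G\subset M$ be open, and let $\varrho>0$. Suppose that
$\phi+\eta\in\mathcal D_n^+$ for all $\eta\in C_c^\infty(G)$ with $\|\eta\|_{H^s}\le\varrho$.
Then the integrals $\int_0^{\tau_1}m_\phi\,dt$ are bounded above, uniformly over all $\tau_1>0$ and
all rays of $\phi$ which start over $G$. The same holds for $\mathcal D_n^-$ and $\tau_1<0$.
\end{proposition}

\begin{proof}
The two cases are identical, so we treat the first. Let $\Phi_t$ be the Hamilton flow of $\ld_\phi$.
Fix $z_0=(x_0,\xi_0)\in\{\ld_\phi=1\}$ with $x_0\in G$, fix $\tau_1>0$, and set
$J=\int_0^{\tau_1}m_\phi(\Phi_tz_0)dt$. In a chart, let
\[
g_h(x)=C_h\,\chi(x)\,e^{(i\xi_0\cdot x-|x-x_0|^2)/h},\qquad\|g_h\|_{L^2}=1,
\]
where $\chi\in C_c^\infty(G)$ equals $1$ near $x_0$. Since $\{\ld_\phi=1\}$ is compact, there is
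$\varrho'>0$, independent of $z_0$, such that $\phi_h:=\phi+\varrho'h^sg_h\in\mathcal D_n^+$ for
small $h$. Let $u_h$ be a corresponding solution. By interpolation,
\begin{equation}
\sup_{0\le\tau\le\tau_1}\|u_h(h\tau)-\phi\|_{H^{s_0}}\to0\qquad(h\to0).
\label{freeze}
\end{equation}
Apply Proposition \ref{prop:NF} with $\s=s$ and $q=0$. Let $W$ be the first component of
$Q_{u_h}(u_h,\cj{u_h})$, and let $N^+$ be the first diagonal entry of $N$. By Lemma \ref{lem:para}
and \eqref{Lip},
\[
\|W\|_{L^2}+\|\dt W-N^+_{u_h}W\|_{L^2}\le C(n).
\]

Take $p_0\in C_c^\infty(T^*M\setminus0)$ with $0\le p_0\le1$ and $p_0(z_0)=1$. Define
\[
p_\tau(\Phi_\tau z)=p_0(z)\exp\Big(-2\int_0^\tau m_\phi(\Phi_tz)\,dt\Big),
\]
so that $\pd_\tau p+\{\ld_\phi,p\}+2m_\phi p=0$. If the support of $p_0$ is small, then
$\sup p_{\tau_1}\le2e^{-2J}$ and $p_0=0$ near $(x_0,-\xi_0)$. Let $A_\tau$ be a semiclassical
quantization of $p_\tau$. With $W$ and $u_h$ evaluated at $t=h\tau$, we have
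\[
\frac d{d\tau}(A_\tau W,W)=
\Big(\big(\pd_\tau A_\tau+[hA_\tau,N^+_{u_h}]+(N^+_{u_h}+(N^{+}_{u_h})^*)hA_\tau\big)W,W\Big)+o(1).
\]
The operators $hA_\tau$ are scalar, and their symbols are bounded in $S^{-1}_{1,0}$.
By the symbolic calculus and \eqref{freeze}, we may therefore replace $N^+_{u_h}$ in the commutator
by $N^+_\phi$, and $N^+_{u_h}+(N^+_{u_h})^*$ by $2\Op(m_\phi)$. The errors are $o(1)$ in the operator
norm of $L^2$. As $\phi$ is smooth, the new operators are classical pseudodifferential operators.
The resulting expression has the semiclassical principal symbol
$\pd_\tau p+\{\ld_\phi,p\}+2m_\phi p=0$. Consequently,
\[
\limsup_{h\to0}|(A_0W(0),W(0))|\le C(n)^2\sup p_{\tau_1}\le2C(n)^2e^{-2J}.
\]

On the other hand, \eqref{Lip} allows us to replace $Q_{\phi_h}$ by $Q_\phi$ in $W(0)$. The
contributions of $\phi$, $\cj\phi$, and $\cj{g_h}$ to $(A_0W(0),W(0))$ tend to zero, and $g_h$
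concentrates at $z_0$. By the last assertion of Proposition \ref{prop:NF},
$\lim(A_0W(0),W(0))\ge(\varrho')^2$. Hence $e^{2J}\le2C(n)^2/(\varrho')^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:NE}}

Let $\Gamma$ be the base of the given closed ray $\gamma$. Since $d\ge2$, the open set
$G=M\setminus\Gamma$ is dense. Let $\mathcal H$ be the closure of $\psi+C_c^\infty(G)$ in $H^s$.

Take $\phi\in\psi+C_c^\infty(G)$. Then $\gamma$ is a closed ray of $\phi$ with the same non-zero
integral. The reversed curve $(x(-t),-\xi(-t))$ is a closed ray with the opposite integral.
Going around one of them many times, we make $\int_0^{\tau_1}m_\phi\,dt$ arbitrarily large, with
either sign of $\tau_1$. By continuity, the same is true for rays which start over $G$.

By Proposition \ref{prop:apriori}, $\phi$ is not an interior point of
$\mathcal D_n^\pm\cap\mathcal H$ in $\mathcal H$. Such $\phi$ are dense in $\mathcal H$, so the closed
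sets $\mathcal D_n^\pm\cap\mathcal H$ are nowhere dense. By Baire's theorem, the complement of their
union is dense in $\mathcal H$, which contains $\psi$.
\qed

\section{Construction of the gauge}
\label{sec:gauge}

We use three classical results on a family of vector fields on an $n$-dimensional manifold;
see \cite[Chapters 5 and 8]{AS04}. The family is \emph{bracket generating} at a point if its
members and their iterated brackets span the tangent space there.
\begin{itemize}
\item (Nagano) For analytic fields, the manifold is partitioned into connected immersed
submanifolds, the \emph{leaves}, whose tangent spaces are exactly these spans.
\item (Chow--Rashevskii) Near a bracket generating point, any two points are joined by a chain of
integral curves, run in either direction, inside a prescribed neighborhood of that point. This is
locally uniform in smooth parameters.
\item (Krener) At a bracket generating point $\rho$, there are members $Z_1,\dots,Z_n$ of the family
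and arbitrarily small $t_j>0$ at which the map
$(t_1,\dots,t_n)\mapsto e^{t_nZ_n}\cdots e^{t_1Z_1}\rho$ has rank $n$.
\end{itemize}

\subsection{Rays as a control system}

We work in analytic charts of $M$. The index $\nu=1,2$ labels real and imaginary parts and is summed
when repeated. Put $v=\ld_\xi$. Euler's identity gives $\xi\cdot v=2$ on $X$. For a pair
$r=(r^1,r^2)$ of real symmetric matrices, define vector fields on $X$ by
\begin{align*}
Y_r&=(r^\nu v)\cdot\pd_{\be^\nu}-(r^\nu\ld_{\be^\nu})\cdot\pd_\xi,\\
V_r&=v\cdot\pd_x+(\be^\nu\cdot v)\pd_{\al^\nu}-(\ld_x+\ld_{\al^\nu}\be^\nu)\cdot\pd_\xi+Y_r .
\end{align*}
A \emph{trajectory} is a solution of $\dot\rho=V_{r(t)}(\rho)$ with a smooth control $r(t)$.
Its \emph{cost} is $\int m(\rho,r)\,dt$. A lifted ray of $\psi$ is a trajectory with
$r=\pd^2\psi(x(t))$. Hence \eqref{gauge} is equivalent to
\begin{equation}
V_rq=m(\cdot,r)\quad\text{on }X\text{, for all }r .
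\label{gaugeX}
\end{equation}
A change of chart acts on $r$ by an affine map with analytic coefficients, so the leaves of
$\{V_r\}$ are globally defined. The next lemma shows that trajectories are locally rays.
Therefore transitivity means that $\{V_r\}$ is bracket generating at every point of $X$.

\begin{lemma}
\label{lem:real}
A trajectory on a compact interval with injective base is a lifted ray of some
$\psi\in C^\infty(M)$, with $r(t)=\pd^2\psi(x(t))$. Suppose moreover that $(\al,\be,r)(t)$ is the
$2$-jet of a given $\psi_0\in C^\infty(M)$ for $t$ outside a compact subset $I'$ of the interior of
the interval. Then $\psi-\psi_0$ can be supported in any neighborhood of $x(I')$.
\end{lemma}

\begin{proof}
Since $\dot x=v\ne0$, there are tubular coordinates $(t,y)$ in which the base is $\{y=0\}$.
Subtract the jet of $\psi_0$, taking $\psi_0=0$ for the first assertion. The relations
$\dot\al=\be\cdot\dot x$ and $\dot\be=r\dot x$ become $\be_t=\dot\al$, $r_{tt}=\dot\be_t$, and
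$r_{ty}=\dot\be_y$, where subscripts denote components. Hence the function
$\al(t)+\be_y(t)\cdot y+\frac12r_{yy}(t)y\cdot y$ has the prescribed $2$-jet on $\{y=0\}$.
It remains to multiply it by a cut-off function.
\end{proof}

The fields $Y_r$ are tangent to the fibers $X_{x,\al}=\{(\be,\xi)\mid\ld=1\}$. We call their leaves
$Y$-leaves.

\begin{lemma}
\label{lem:Y}
A $Y$-leaf $O$ is either open in $X_{x,\al}$, or of the form $\{(\be,\xi_0)\mid\be\in\C^d\}$.
In the second case $\ld_\be=0$ on $O$.
\end{lemma}

\begin{proof}
The map $r\mapsto(r^1v,r^2v)$ is onto, and the projection $X_{x,\al}\to\C^d$ is proper. Hence every
segment in $\C^d$ can be lifted, and $O$ projects submersively onto $\C^d$. Assume that $O$ is not
open. Then no tangent space of $O$ contains all the vectors $\eta\cdot\pd_\xi$ with $\eta\cdot v=0$.

If some $\ld_{\be^\nu}$ were not parallel to $v$, the matrices with $r^1v=r^2v=0$ would produce all
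these vectors. So $\ld_{\be^\nu}=\kappa_\nu v$ on $O$ with smooth functions $\kappa_\nu$, and the fields
$Y_{\nu j}=\pd_{\be_j^\nu}-\kappa_\nu\pd_{\xi_j}$ are tangent to $O$. Their brackets
\[
[Y_{\nu j},Y_{\nu'k}]=(Y_{\nu'k}\kappa_\nu)\pd_{\xi_j}-(Y_{\nu j}\kappa_{\nu'})\pd_{\xi_k}
\]
annihilate $\ld$. That is, $(Y_{\nu'k}\kappa_\nu)v_j=(Y_{\nu j}\kappa_{\nu'})v_k$ for all $j,k$.
Thus $Y_{\nu j}\kappa_{\nu'}=\mu_{\nu\nu'}v_j$ for some numbers $\mu_{\nu\nu'}$, and the bracket equals
$\mu_{\nu\nu'}(v_k\pd_{\xi_j}-v_j\pd_{\xi_k})$. If $\mu_{\nu\nu'}\neq0$, these brackets again produce all
the vectors above. Hence $\mu_{\nu\nu'}=0$.

It follows that $\kappa_\nu$ and $\xi+\kappa_\nu\be^\nu$ are annihilated by all $Y_r$, so they are
constant on $O$. Since $\be$ takes all values on $O$ while $\xi\neq0$, we get $\kappa_1=\kappa_2=0$.
\end{proof}

\subsection{Choice of a background}

From here to the end of Subsection \ref{sub:proof}, the equation is assumed to be transitive.
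Then $\ld_\al$ and $\ld_\be$ do not both vanish identically. Using the metric, define an analytic
function on $X$ by
\[
f=|\ld_\be|^2\det\ld_{\xi\xi}\quad\text{if }\ld_\be\not\equiv0,\qquad
f=|\ld_\al|^2\det\ld_{\xi\xi}\quad\text{if }\ld_\be\equiv0 .
\]
The matrix $\ld_{\xi\xi}$ is positive definite at a minimum of $\ld$ on the sphere $|\xi|=1$.
Hence $f\not\equiv0$.

Given $\psi_0$, write the control in a chart as $r=\pd^2\psi_0(x)+w(t)$. The system becomes
\begin{equation}
\dot\rho=Z(\rho)+Y_{w(t)}(\rho),\qquad Z:=V_{\pd^2\psi_0(x)} .
\label{feedback}
\end{equation}
Consider an arc $\rho:[0,T_0]\to X$ of a lifted ray of $\psi_0$, lying over a chart, on which
$\xi_*\cdot v>0$ for a constant covector $\xi_*$. We call it \emph{flexible} if the end-point map
$(w,T)\mapsto\rho(T)$ of \eqref{feedback}, with $w\in C_c^\infty((0,T_0))$, has surjective differential
at $(0,T_0)$. Equivalently, the tangent space is spanned by
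\begin{equation}
Z(\rho(T_0))\quad\text{and}\quad(e^{(T_0-t)Z})_*Y_w(\rho(t))\qquad(0<t<T_0,\ w\text{ arbitrary}).
\label{span}
\end{equation}
By the implicit function theorem, any point of $X$ near $\rho(0)$ can then be steered to any point
near $\rho(T_0)$. The control $w$ is small, vanishes near both ends, and depends smoothly on the two
points, as does the time $T$.

\begin{lemma}
\label{lem:back}
There is an analytic function $\psi_0$ with the following properties.
\begin{enumerate}
\item[(1)] All arcs of rays of $\psi_0$ contained in a certain non-empty open set
$U_0\subset\Sigma$ are flexible.
\item[(2)] Let $\Zl\subset\Sigma$ be the union of the rays of $\psi_0$ whose lifts lie in $\{f=0\}$.
This closed set is contained in a countable union of submanifolds of codimension two.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Krener's theorem to the fields $V_r$, with $r$ in a finite affine basis. We obtain a
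finite-dimensional family of piecewise constant controls whose end-point map is a local
diffeomorphism. The times are taken so short that $\xi_*\cdot v>0$ for some $\xi_*$. Mollify the
controls in $t$. The end-point maps converge uniformly, so by Brouwer's theorem the image still has
interior points after a slight mollification. By Sard's theorem, the mollified end-point map has a
regular point.

By Lemma \ref{lem:real}, the corresponding trajectory is a ray of some $\psi_1$. To first order, a
variation $\dl r$ of the control acts as the variation $w=\dl r-\pd^3\psi_1\,\dl x$ in \eqref{feedback}.
Hence the vectors \eqref{span} span, and $\psi_1$ has a flexible arc. This property survives small
changes of the initial point and $C^4$-small changes of $\psi_1$. If $\psi_0$ is analytic and close to
$\psi_1$, the vectors \eqref{span} are analytic in $t$. Then all subarcs of a flexible arc are flexible,
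and (1) holds for a small flow box $U_0$.

For (2), recall that the zero set of a non-zero analytic function on a connected manifold is covered
by countably many connected analytic hypersurfaces. One takes the sets where a derivative of the
function vanishes and its gradient does not. Cover $\{f=0\}$ in this way by hypersurfaces $H_j$, each
lying over a chart. By transitivity, not all $V_r$ are tangent to $H_j$. So the set
\[
\{(\rho,r)\mid\rho\in H_j,\ V_r(\rho)\in T_\rho H_j\}
\]
is covered by countably many submanifolds of codimension two in the space of pairs $(\rho,r)$.

Let $\psi_0$ vary in a finite-dimensional affine family of analytic functions which realizes all
$2$-jets at each point. Such families exist since analytic functions are dense in $C^\infty(M)$.
By parametric transversality, for almost every member the map $\Sigma\ni z\mapsto(\rho,r)$ defined by the
$2$-jet of $\psi_0$ is transverse to all these submanifolds. Their preimage $\Zl'$ is then a countable
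union of submanifolds of codimension two. By Baire's theorem, a lifted ray contained in $\{f=0\}$ has a
subarc in some $H_j$, and this subarc lies over $\Zl'$. Hence $\Zl$ is covered by the images of $\Zl'$
under the flow at rational times.
\end{proof}

Fix this $\psi_0$, and let $\Phi_t$ be its flow on $\Sigma$. The flow is analytic and preserves the
Liouville measure. A point of $\Sigma$ is \emph{good} if $f\ne0$ at its lift. A ray outside $\Zl$ is good
except at a discrete set of times.

\subsection{Deflecting a ray at a point}

We first define a set $\mathcal K$ of pairs of good points with the same base point, called
\emph{kicks}.

Suppose that $\ld_\be\not\equiv0$. Let $z_*=(x_*,\xi_*)$ be good. Choose a neighborhood $\Ul$ of its lift
on which $\xi_*\cdot v>0$, and whose image in $\Sigma$ is much smaller than the injectivity radius of
$\Sigma$. By Lemma \ref{lem:Y}, the $Y_r$ are bracket generating in the fiber at the lift of $z_*$.
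The Chow--Rashevskii theorem gives an open neighborhood of $z_*$, consisting of good points, with the
following property. If $z,z'$ belong to it and $\pi z=\pi z'$, then their lifts are joined inside $\Ul$
by a solution of
\begin{equation}
\dot\rho=Y_{w(t)}(\rho),\qquad w\in C_c^\infty((0,1)).
\label{fast}
\end{equation}
Let $\mathcal K$ be the set of all pairs $(z,z')$ obtained in this way from all good $z_*$.

If $\ld_\be\equiv0$, we make the same definition with $(x,\al,\xi)$ as the state and
$\be=\pd\psi_0(x)+w(t)$ as the control. The system again has the form $\dot\rho=Z+Y_w$, where now
\[
Y_w=(w^\nu\cdot v)\pd_{\al^\nu}-\ld_{\al^\nu}w^\nu\cdot\pd_\xi .
\]
Where $\ld_\al\neq0$, these fields span the tangent space of $\{(\al,\xi)\mid\ld=1\}$. A solution of this
reduced system becomes a trajectory once we choose a smooth symmetric $r(t)$ with $r\dot x=\dot\be$.
We can take $r=\pd^2\psi_0(x)$ off the support of $w$.

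In both cases, $\mathcal K$ is open among pairs with a common base point, and it contains $(z,z)$ for
every good $z$.

\begin{lemma}
\label{lem:kick}
Let $(z,z')\in\mathcal K$, let $\tau>0$ be small, and let $D$ be a sufficiently small ball around $\pi z$.
For small $\eps>0$ there is $\eta_\eps\in C_c^\infty(D)$ with the following property. The ray of
$\psi_0+\eta_\eps$ which leaves $\Phi_{-\tau}z$ at time $-\tau$ stays in the image of $\Ul$ until time
$\tau$. As $\eps\to0$, its end point tends to $\Phi_\tau z'$, and its base converges uniformly to the curve
equal to $\pi\Phi_tz$ for $t\le0$ and to $\pi\Phi_tz'$ for $t\ge0$.
\end{lemma}

\begin{proof}
Follow the ray of $\psi_0$ up to $z$. On $[0,\eps]$, use the control $\eps^{-1}w(t/\eps)$, with $w$ from
\eqref{fast}. In the time variable $t/\eps$, the system differs from \eqref{fast} by $\eps Z$. Hence the
trajectory stays in $\Ul$ and ends within $C\eps$ of the lift of $z'$.

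Near $t=\eps$ it is therefore a ray of $\psi_0+\ell_\eps$, where $\ell_\eps$ is an affine function (a
constant if $\ld_\be\equiv0$) with coefficients bounded by $C\eps$. Continue it as a ray of
$\psi_0+\chi\ell_\eps$, where $\chi\in C_c^\infty(D)$ is fixed and equals $1$ near $\pi z$. We obtain a
smooth trajectory with the stated limits. Its base is injective because $\xi_*\cdot x$ increases.
Its $2$-jet differs from that of $\psi_0$ only over a compact subset of $D$. Lemma \ref{lem:real}
provides $\eta_\eps$.
\end{proof}

\subsection{A closing lemma}

A \emph{broken ray} is a finite sequence of arcs of rays of $\psi_0$, each run forward for a positive
time, such that the end of each arc and the start of the next form a kick. We regard it as a path in
$\Sigma$ by filling the jumps with short geodesics.

An arc from $(x,\xi)$ of duration $T$ is \emph{non-degenerate} if the map
$S^*_xM\times\R\ni(\xi',t)\mapsto\pi\Phi_t(x,\xi')$ has invertible differential at $(\xi,T)$. The two base
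end points of such an arc can be moved freely and independently. Since
$\pi\Phi_t(x,\xi)=x+tv+O(t^2)$ and $v=\ld_{\xi\xi}\xi$, all short arcs near a good point are
non-degenerate.

\begin{lemma}
\label{lem:connect}
Let $\widetilde\Sigma\to\Sigma$ be a connected finite covering. Any two points of $\widetilde\Sigma$ which do
not lie over $\Zl$ are joined by the lift of a broken ray.
\end{lemma}

\begin{proof}
We work in $\widetilde\Sigma$. Let $z$ be a point not over $\Zl$. Choose $0<t_1<t_2<1$ such that the arc from
$\Phi_{t_1}z$ to $\Phi_{t_2}z$ is non-degenerate and has good ends. If $z'$ is near $z$ and $z''$ is near
$\Phi_1z$, a nearby arc joins the base points of $\Phi_{t_1}z'$ and $\Phi_{t_2-1}z''$. Thus a broken ray with
two kicks leads from $z'$ to $z''$.

Applying this also to $\Phi_{-1}z$, we find neighborhoods $U_-,U,U_+$ of $\Phi_{-1}z,z,\Phi_1z$ such that
broken rays lead from every point of $U_-$ to every point of $U$, and from every point of $U$ to every
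point of $U_+$. By Poincar\'e recurrence applied to $U_-\cap\Phi_{-2}U_+$, some ray leads from $U_+$ to $U_-$.
Hence any two points of $U$ are joined, in both directions. By Lemma \ref{lem:back} (2), the set of points
not over $\Zl$ is connected. The lemma follows.
\end{proof}

\begin{proposition}
\label{prop:close}
Every closed broken ray which meets $U_0$ along one of its arcs is freely homotopic in $\Sigma$ to a closed
ray $\gamma$ of some $\psi\in C^\infty(M)$. Moreover, $\gamma$ contains an arc in $U_0$ whose base is not met
by the rest of the base of $\gamma$, and near whose base $\psi=\psi_0$.
\end{proposition}

\begin{proof}
\emph{Step 1: general position.}
Along a ray outside $\Zl$, non-degeneracy of the arc between the times $t<t'$ is the non-vanishing of an
analytic function of $(t,t')$. This function is not identically zero when one of the two times is fixed
and good. Hence, by inserting trivial kicks $(z,z)$ at generic times, we may assume that there are
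$n\ge3$ arcs, that each is non-degenerate with injective base, and that one kick lies in $U_0$.

Let $x_1,\dots,x_n$ be the base points of the kicks. Since $\mathcal K$ is open, they can be moved
independently by a small amount, and the homotopy class does not change. The base of an arc is nowhere
dense and depends only on its two end points. So, for a generic choice, no $x_j$ lies on the base of an
arc other than the two adjacent ones. The closed base curve $\Gamma$ then passes through each $x_j$ exactly
once. It is injective near $x_j$, where $\xi_*\cdot x$ increases. Elsewhere it may cross itself.

Near the kick in $U_0$, choose consecutive points $z_0,z_1,z_2$ on the outgoing arc, close to each other.
Then the base of the arc from $z_0$ to $z_2$ has a neighborhood $D_0$, with no $x_j$ in its closure, which
$\Gamma$ visits only during one short passage. On this passage $\xi_*\cdot x$ increases.

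\emph{Step 2: realization of the kicks.}
Fix a small $\tau>0$. Take balls $D_j$ around $x_j$, disjoint from one another and from $D_0$, such that
$\Gamma$ meets $\cj{D_j}$ only within time $\frac\tau2$ of the $j$-th kick. Number the kicks in the order in
which they are met when we start from $z_1$. Add to $\psi_0$ the functions
$\eta_{\eps_j}\in C_c^\infty(D_j)$ of Lemma \ref{lem:kick}.

We choose $\eps_n$ first, then $\eps_{n-1}$, and so on. Once $\eps_{j+1},\dots,\eps_n$ are fixed, the later
part of the ray depends continuously on the point at which it leaves the $j$-th kick. So the error made at
that kick is harmless if $\eps_j$ is small. In this way we obtain a ray which starts at $z_1$, whose base
stays as close to $\Gamma$ as we wish, and which arrives at a point $z_0'$ as close to $z_0$ as we wish.
In particular, it visits each $D_j$ only at the intended passage.

\emph{Step 3: exact closing.}
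The arc from $z_0$ to $z_1$ is flexible. Steer the lift of $z_0'$ to the lift of $z_1$ by a small control.
By Lemma \ref{lem:real}, this is achieved by a perturbation supported in $D_0$ and away from the rest of the
base. The ray is now closed. It is homotopic to the broken ray, since it stays in the small image of
$\Ul$ during each kick and is close to the broken ray elsewhere. The arc from $z_1$ to $z_2$ has the last
property in the statement.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\label{sub:proof}

It remains to prove (iii)$\Rightarrow$(iv).

\emph{Step 1: a local gauge.}
By Lemma \ref{lem:connect} there is a closed broken ray through a point of $U_0\setminus\Zl$. Let $\gamma$ be
the closed ray given by Proposition \ref{prop:close}. Let $\rho_-,\rho_0,\rho_+\in X$ be the lifts of three
consecutive interior points of its distinguished arc. Both subarcs are flexible. For $\rho$ near $\rho_0$,
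let $q_-(\rho)$ be the cost of steering $\rho_-$ to $\rho$, and let $q_+(\rho)$ be the cost of steering $\rho$
to $\rho_+$. These functions are smooth.

Fix a constant control value $w$ and $\chi\in C_c^\infty((0,1))$ with $\int\chi=1$. Starting from $\rho$, run
\eqref{feedback} for a short time $\eps\ge0$ with the control $\chi(t/\eps)w$. Let $\rho_\eps$ be the end
point and $C_\eps$ the cost. The concatenation
\[
\rho_-\to\rho\to\rho_\eps\to\rho_+
\]
has a smooth control. Its base is injective and close to that of the original arc, and it coincides with
$\gamma$ near both ends. By Lemma \ref{lem:real}, together with the rest of $\gamma$ it forms a closed ray of
some smooth function. By (iii),
\[
q_-(\rho)+C_\eps+q_+(\rho_\eps)=\text{const},
\]
where the constant is minus the cost of the rest of $\gamma$. The case $\eps=0$ shows that $q_-+q_+$ is this
constant. Hence $q_-(\rho_\eps)-q_-(\rho)=C_\eps$. Divide by $\eps$ and let $\eps\to0$. Since $V_r$ and $m$
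are affine in $r$, we find that $q_-$ solves \eqref{gaugeX} near $\rho_0$.

\emph{Step 2: analytic continuation.}
On $X\times\R_\zeta$, consider the analytic fields $\widehat V_r=V_r+m(\cdot,r)\pd_\zeta$. Near $\rho_0$ they
annihilate $\zeta-q_-$. So the span of the $\widehat V_r$ and their brackets has dimension at most $\dim X$ on
an open set. This is the vanishing of analytic minors, and hence it holds everywhere. By transitivity,
this span projects onto the tangent space of $X$ at every point. It is therefore the kernel of
$d\zeta-\omega$ for an analytic one-form $\omega$ on $X$. The distribution is involutive, so
\[
d\omega=0,\qquad\omega(V_r)=m(\cdot,r).
\]

\emph{Step 3: the periods.}
By (iii), the integral of $\omega$ over every lifted closed ray vanishes. The projection $X\to\Sigma$ is a
homotopy equivalence. Suppose that $\omega$ is not exact. Then the closed rays of all $\psi$ generate a
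subgroup of infinite index in the finitely generated group $H_1(\Sigma;\Z)$. Hence some non-zero
homomorphism $H_1(\Sigma;\Z)\to\Z/2\Z$ vanishes on them. It defines a connected double covering in which
every closed ray lifts to a closed curve.

By Lemma \ref{lem:connect}, the two preimages of a point of $U_0\setminus\Zl$ are joined by the lift of a
broken ray. Proposition \ref{prop:close} turns this broken ray into a closed ray whose lift is not closed.
This is a contradiction. Thus $\omega=dq$, and $q$ solves \eqref{gaugeX}. Its extension by homogeneity is a
gauge. It is unique up to a constant, because $\{V_r\}$ is bracket generating.
\qed

\subsection{Proof of Theorem \ref{thm:cases}}

In case (A), rotation invariance and analyticity show that (D) holds if $\ld_\be\not\equiv0$, and that (C)
holds if $\ld_\be\equiv0\not\equiv\ld_\al$. The theorem therefore follows from Theorem \ref{thm:main} and the
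next two propositions.

\begin{proposition}
\label{prop:trans}
The equation is transitive in cases {\rm(C)} and {\rm(D)}, and in the non-constant case of {\rm(B)}.
\end{proposition}

\begin{proof}
Suppose that a leaf $O$ of $\{V_r\}$ is not open.

We first claim that $O$ contains no open $Y$-leaf. Otherwise, near some point of $O$, all vector fields
tangent to the fibers $X_{x,\al}$ are tangent to $O$. A covector annihilating $TO$ at that point has the form
$\theta_x\cdot dx+\theta_\nu d\al^\nu$. It also annihilates the iterated brackets of these fields with $V_0$.
So $(\theta_x+\theta_\nu\be^\nu)\cdot v$ vanishes to infinite order at a point of the fiber, and hence on the
whole fiber. If $\theta_x+\theta_\nu\be^\nu\ne0$ for some $\be$, we take $\xi$ parallel to it and contradict
$\xi\cdot v=2$. Thus the covector is zero and $O$ is open. This proves the claim.

By Lemma \ref{lem:Y}, $\ld_\be=0$ on $O$, and $O$ is invariant under translations in $\be$. Regard $O$ as a
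submanifold of the coordinate space. Let $\theta=\theta_x\cdot dx+\theta_\nu d\al^\nu+\theta_\xi\cdot d\xi$
annihilate $TO$ at $(x,\al,0,\xi)$. It then does so at $(x,\al,\be,\xi)$ for all $\be$. Applying it to $V_0$,
we get
\begin{equation}
(\theta_x+\theta_\nu\be^\nu)\cdot v=(\ld_x+\ld_{\al^\nu}\be^\nu)\cdot\theta_\xi\qquad\text{for all }\be .
\label{theta}
\end{equation}

Consider case (D). If $\theta_\xi=0$, then $\theta_1=\theta_2=0$, for otherwise we could choose $\be$ with
$\theta_x+\theta_\nu\be^\nu=\xi$. Hence the projection of $TO$ to the $(x,\al)$-space contains $\pd_{\al^1}$ and
$\pd_{\al^2}$. Near a point of $O$ where this projection has constant rank, the image of $O$ contains
$\{x\}\times U$ for an open set $U\subset\C$. For each $\al\in U$, the function $\ld(x,\al,\cdot,\xi)$ is
constant for some $\xi\ne0$. This contradicts (D).

In case (C), and in case (B) for those $\theta$ with $\theta_x=0$, differentiation of \eqref{theta} at $\be=0$
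gives
\[
\theta_\nu v=\ld_{\al^\nu}\theta_\xi\qquad(\nu=1,2).
\]
Suppose first that $\ld_\al=0$ on all of $O\cap\{\be=0\}$. Then $\theta_1=\theta_2=0$. So $\pd_{\al^\nu}$ is
tangent to $O$ in case (C), and tangent to $O$ modulo the $\pd_{x_j}$ in case (B). Using a point of constant
rank as before, we find $(x,\xi)$ such that $\ld(x,\cdot,\cdot,\xi)=1$ on an open set. By analyticity, this
contradicts the hypothesis.

Thus $\ld_\al\neq0$ at some point of $O\cap\{\be=0\}$. There $(\theta_1,\theta_2,\theta_\xi)$ is a multiple of
$(\ld_{\al^1},\ld_{\al^2},v)$. In case (B), it follows that the projection of $O$ has interior points in
$\{(\al,\be,\xi)\mid\ld=1\}$. Hence $\ld_\be\equiv0$, and we are in case (C). In case (C), it follows that near
this point all fields tangent to the fibers of $X\to M$ are tangent to $O$. The bracket argument used for
the first claim shows that $O$ is open, a contradiction.
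\end{proof}

\begin{remark}
\label{rem:nogauge}
For the equation in Remark \ref{rem:sharp}, the last paragraph shows that $\{V_r\}$ is bracket generating on
the connected set $\{\al\neq0,\ \xi_d>0\}\subset X$. If $q$ were a gauge, $q+\log\xi_d$ would be constant on
this set. Then $q$ could not be continuous at $\xi_d=0$.
\end{remark}

\begin{proposition}
Suppose that we are in case {\rm(A)} or {\rm(B)}, and that $\ld$ does not depend on $(\al,\be)$.
Then {\rm(iii)} implies {\rm(iv)}.
\end{proposition}

\begin{proof}
The rays are geodesics and do not depend on $\psi$. Use a parallel orthonormal frame along a ray (the
standard frame in case (B)), and let $r$ be the covariant Hessian. Then $\xi$ and $v$ are constant,
$m=m(\al,\be,r,\xi)$, and the system reads
\[
\dot\al=\be\cdot v,\qquad\dot\be=rv .
\]
This linear system can be steered between any two states in any positive time, by compactly supported
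controls which depend linearly on the states.

Suppose that $\xi$ occurs on a closed ray, taken with its least period. Its base contains an arc without
self-intersections or crossings by the rest of the curve. Condition (iii) with $\psi=0$ gives
$m(0,0,0,\xi)=0$, so resting at $(\al,\be)=(0,0)$ costs nothing. We repeat Step 1 of
Subsection \ref{sub:proof} on this arc, with $\rho_\pm=(0,0)$. It gives a smooth function $q(\al,\be)$ on
$\C\times\C^d$ with $q(0,0)=0$ and
\begin{equation}
(\be^\nu\cdot v)\,q_{\al^\nu}+(r^\nu v)\cdot q_{\be^\nu}=m(\al,\be,r,\xi).
\label{flat}
\end{equation}
The matrix $r_\be=\frac12(\be\otimes\xi+\xi\otimes\be)-\frac14(\be\cdot v)\xi\otimes\xi$ satisfies $r_\be v=\be$.
Hence \eqref{flat} implies
\[
q=\int_0^1\Big(\pd_\eps m\big(t\al,\tfrac\eps2\al\xi,0,\xi\big)\big|_{\eps=0}
+m(\al,t\be,r_\be,\xi)-m(\al,t\be,0,\xi)\Big)dt .
\]
This formula defines a smooth function $q(\al,\be,\xi)$ for all $\xi$ with $\ld(\xi)=1$. It satisfies
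\eqref{flat} whenever $\xi$ occurs on a closed ray.

In case (B), such $\xi$ are dense, because $\xi\mapsto v$ is a local diffeomorphism on a dense open cone.
So \eqref{flat} holds for all $\xi$. In case (A), there is one such $\xi$, because every closed Riemannian
manifold has a closed geodesic \cite{LF51}. Since $m$ and $q$ are invariant under the orthogonal group,
\eqref{flat} holds for all $\xi$, and $q$ does not depend on the frame. In both cases $q$ is a gauge.
\end{proof}

\begin{remark}
\label{rem:semi}
In example (a), \eqref{flat} gives $q_\be=0$ and $2q_{\al^\nu}\be^\nu\cdot\xi=-\xi\cdot\Im F_\be$. Thus
$q_{\al^\nu}\xi$ is linear in $\xi$, and so $q_{\al^\nu}$ does not depend on $\xi$. Hence
$\Im F_\be(\psi,\nb\psi)=\nb(\Theta(\psi))$ with $\Theta=-2q(\cdot,0,\xi_0)$ for any fixed $\xi_0$.
Conversely, this identity makes $-\frac12\Theta$ a gauge.
\end{remark}

\end{document}
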